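# Sharp recovery thresholds and minimax rates in linear models with unknown finite alphabet design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model $Y=F\omega+Z$, where the design $F$ has entries in a known finite alphabet, both $F$ and the mixing weights $\omega$ are unknown, and $Z$ is Gaussian. Behr and Munk proved that $F$ can be recovered exactly, and $\omega$ at the parametric rate, under four growth conditions. We replace these by one condition on a signal-to-noise ratio $r$. Exact recovery is possible if and only if $r^2\gtrsim\ln n$, for any number of mixtures and however unbalanced the design is. Unless the design is polynomially unbalanced, the transition is sharp at $r^2=8\ln n$. In high dimensions this threshold can be exponentially smaller, in the number of sources, than the one for clustering the rows of $Y$. We also show that $\omega$ can be estimated optimally when $F$ cannot be recovered, as Behr and Munk suspected. For fixed identifiability parameters we determine the minimax risk of $\omega$ for all sample sizes, dimensions and noise levels, apart from a logarithmic window when the alphabet is not binary.

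## 1 Introduction

In the multivariate finite alphabet blind separation (MABS) model of Behr and Munk [3], one observes
$$Y=F\omega+Z\in\mathbb R^{n\times M},\qquad Z_{jl}\overset{iid}\sim N(0,\sigma^2).\tag{1}$$
The design $F\in\mathfrak A^{n\times m}$ is unknown, while the alphabet $\mathfrak A=\{0=a_1<1=a_2<\dots<a_k\}$ is known. The columns of $\omega\in\mathbb R^{m\times M}$ are unknown probability vectors. In cancer genetics, for example, $F$ holds the genotypes of $m$ tumor clones and $\omega$ their proportions in $M$ tissue samples. Both factors are of interest, and we ask how much data each of them requires.

### 1.1 Notation

The alphabet and $m\ge2$ are fixed, and $K=k^m$. Elements of $\mathfrak A^m$ are row vectors, called *words*, and $u_1,\dots,u_m$ are the unit words. We write $X_j$ for the $j$th row of $X$. The *class* of a word $e$ is $\{j:F_j=e\}$. The Euclidean and Frobenius norms are denoted by $\|\cdot\|$, and $\|X\|_{\infty,2}=\max_j\|X_j\|$. Positive constants $c,C,c_\star,C_\star$ depend only on $\mathfrak A$ and $m$, unless stated otherwise.

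Let $\mathcal D$ be the set of differences of distinct words. As in [3], the parameter space $\mathcal N^{\delta,\lambda}$ consists of all $(F,\omega)$ such that
$$ASB(\omega):=\min_{d\in\mathcal D}\|d\omega\|/\sqrt M\ge\delta$$
and every class has at least $N:=\lceil n\lambda\rceil$ elements. We assume $\delta,\lambda>0$, $n>K$ and $KN\le n$, and put $\Delta=\sqrt M\delta/\sigma$.

Equality of designs is always meant up to the order of the columns. The loss $\mathcal L(\hat\omega,\omega)$ is the minimum of $M^{-1}\|\hat\omega-\omega\|_{\infty,2}^2$ over all orders of the rows of $\hat\omega$.

### 1.2 Theory

The main result of [3, Theorem 4.4] gives $\hat F=F$ and $\mathcal L\le5\sigma^2/(n\lambda)$ with high probability, provided that
$$\Delta^2\gtrsim\ln n,\qquad \lambda\gg\sqrt{\ln (n)/n},\qquad \lambda\Delta^2\gg1+M/n,\qquad n\lambda\delta^4\gg\sigma^2.\tag{2}$$
We show that recovery of $F$ is governed by the single quantity
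$$r^2=\frac{\Delta^4}{\Delta^2+\kappa M/N},\tag{3}$$
where $\kappa=\kappa(\mathfrak A,m)$ is an explicit constant that decays exponentially in $m$. For every $M\geq1$ and $\lambda\ge1/n$, the threshold is $r^2\asymp\ln n$. For $\lambda=n^{-o(1)}$ it is exactly $r^2=8\ln n$, that is,
$$M\delta^2=4\sigma^2\ln n\,\Big(1+\sqrt{1+\frac{\kappa M}{2N\ln n}}\Big).\tag{4}$$
The lower bounds assume that $\delta$ is below a constant and, roughly, that $\omega$ would be estimable if $F$ were known. If $\lambda\ln n\to\infty$, then (4) is attained in polynomial time without knowledge of $\sigma,\delta,\lambda$.

The weights need no logarithm in $n$. The optimal rate $\sigma^2/N$ is attained as soon as $r^2\gtrsim\ln(1/\lambda)$. For fixed small $\delta,\lambda$ we also find the minimax risk at every noise level. For the binary alphabet and all $n,M,\sigma$, it is of order
$$\min\Big\{1,\ \frac{\sigma^2}n+\frac1n\Big(\frac{\sigma^2}M\Big)^{2K-4}+\min\Big(\frac{\sigma^2}n\Big(\frac{\sigma^2}M\Big)^{K-3},\frac{\sigma^2}{\sqrt{nM}}\Big)\Big\}.\tag{5}$$
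Theorem 4.6 covers all alphabets.

### 1.3 Related work

The procedure of [3] clusters the rows of $Y$ by Lloyd's algorithm, analyzed in [13], and uses the alphabet only afterwards. Better clustering results are now available.

Giraud and Verzelen [9] introduced a signal-to-noise ratio of the same order as (3) and obtained exact recovery for $r^2\gtrsim\ln n+1/\lambda$. Even, Giraud and Verzelen [7] found the order of the threshold for balanced clusters. Sharp thresholds are due to Ndaoud [15] for two symmetric components and to Chen and Yang [4] for $K$ clusters of equal size. The latter is (4) with $2$ in place of $\kappa$, and the upper bound of [4] requires $\lambda\gtrsim1/\ln n$. When $M\gg N\ln n$, our threshold is smaller by the factor $\sqrt{\kappa/2}$. Our contraction argument follows the scheme of [8, 13, 15], and the spherical prior in our lower bound appears in [9].

For $K$-component Gaussian mixtures without structure, Wu and Yang [21] and Doss et al. [6] obtained minimax rates from $2K-1$ moments. Nguyen et al. [16] gave bounds that depend on the separation. From [6, 21] we borrow Hermite moment estimates, the reduction by principal components and the moment bound for divergences. The link between high-noise sample complexity and moments is also central to multi-reference alignment [2]. What is new here is the number of moments that the MABS model needs, and the resulting rate. Jaffe et al. [10] obtained root-$n$ consistency for binary latent variables with $\omega$ of full row rank. We make no rank assumption. Theorem 4.4 uses the idea of Regev and Vijayaraghavan [18] of inverting moments restricted to cells; see also [12].

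### 1.4 Organization of the paper

Section 2 defines $\kappa$ and gives a stability result. Section 3 describes the estimator, Section 4 states the bounds, and Section 5 lists what remains open. Section 6 contains the proofs.

## 2 Model assumptions and identifiability

Let $H=I_m-\frac1m\mathbf 1\mathbf 1^\top$, and let $v$ be the variance of the uniform distribution on $\mathfrak A$. Then $\sum_eHe^\top eH=KvH$, and hence
$$HF^\top FH\succeq NKv\,H.\tag{6}$$
Equality holds for the design $F^\circ$ that contains each nonzero word $N$ times and is zero otherwise.

Let $\mathcal D_0$ consist of those $d\in\mathcal D$ that have entries of both signs and satisfy $td\notin\mathcal D$ for $0<t<1$. Define
$$\kappa=\max_{d\in\mathcal D_0}\frac{\|dH\|^2}{Kv}\le\frac{ma_k^2}{vk^m}.$$
For the binary alphabet, $\kappa=4m/2^m$ if $m$ is even and $\kappa=4(m-1/m)/2^m$ if $m$ is odd.

The next theorem shows that the centers $e\omega$ admit essentially one approximately linear labeling.

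**Theorem 2.1 (Stability).** *Let $ASB(\omega)\ge\delta$ and let $\pi$ be a bijection of $\mathfrak A^m$. If some $\omega'\in\mathbb R^{m\times M}$ satisfies $\max_e\|\pi(e)\omega-e\omega'\|\le c_\star\sqrt M\delta$, then $\pi$ is a permutation of the coordinates.*

The admissible perturbation is linear in $\delta$, whereas in [3, Theorem 2.1] it is quadratic.

## 3 A three-step estimation procedure

**Step 1 (Partition).** Compute a partition of $[n]$ into $K$ blocks, and an estimate $\hat\tau$ of $M\sigma^2$, in one of two ways.

- *Spectral start.* Let $\hat\tau$ be the $(m+1)$th largest eigenvalue of $YY^\top$. Apply a constant-factor approximation of $K$-means, such as [11], to the rows of $(YY^\top-\hat\tau I)_+^{1/2}$. The subscript denotes the positive semidefinite part.
- *Scan start.* A *contrast* of a partition is a unit vector $x\in\mathbb R^n$ that has at most $2N$ nonzero entries and sums to zero on every block. Choose the partition that minimizes $\max_x\|x^\top Y\|^2$, where $x$ runs over its contrasts. Let $\hat\tau$ be the minimal value.

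**Step 2 (Labeling).** For a bijection between words and blocks, let $y_e\in\mathbb R^n$ be the uniform probability vector on the block of $e$, and put $x_e=y_e-\sum_ie_iy_{u_i}$. Choose the bijection that minimizes $\max_ex_e^\top(YY^\top-\hat\tau I)x_e$. This gives a first design.

**Step 3 (Corrected Lloyd iterations).** Let $\bar\omega$ be the $m\times M$ matrix with all entries $1/m$. For the current design $F'$, put
$$Q=(F'H)^+,\qquad\hat\omega(F')=\bar\omega+Q(Y-F'\bar\omega),$$
where $^+$ denotes the pseudoinverse. Simultaneously for all $j$, replace $F'_j$ by a word $e$ that minimizes
$$\|Y_j-e\hat\omega(F')\|^2-\hat\tau\big(\|eQ\|^2-2(eQ)_j\big).\tag{7}$$
After $\lceil\log_2n\rceil$ rounds, return the design $\hat F$ and $\hat\omega=\hat\omega(\hat F)$.

The second term in (7) removes a bias of order $M\sigma^2/N$. With the spectral start, the cost is one truncated singular value decomposition, one approximate $K$-means in dimension $m$, and $O(nM\ln n)$ further operations. The scan start is an exhaustive search and uses $N$.

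## 4 Estimation rates

Let $p^*=\inf_{\hat F}\sup_{\mathcal N^{\delta,\lambda}}\mathbb P(\hat F\ne F)$.

### 4.1 Lower bounds

These bounds hold even if $\sigma$ is known.

**Theorem 4.1.** *Let $\delta\le c_\star$.*

*(a) For every estimator there is a parameter in $\mathcal N^{\delta,\lambda}$ under which $\mathcal L\ge c_\star\min(1,\sigma^2/N)$ with probability at least $1/8$.*

*(b) If $n\ge C_\star$, $\sigma^2\le N$ and $r^2\le c_\star\ln n$, then $p^*\ge1/2$.*

*(c) If $n\to\infty$, $N=n^{1-o(1)}$, $\sigma^2\ln n=o(N)$ and $\limsup r^2/\ln n<8$, then $p^*\to1$.*

By (a), consistent estimation of $\omega$ already requires $\sigma^2=o(N)$, so the conditions on $\sigma$ are mild.

### 4.2 Upper bounds

**Theorem 4.2.** *Let $L=n/N$ for the spectral start and $L=1+\ln(n/N)$ for the scan start. Let $0<\varepsilon\le1/2$ and $r^2\ge C_\star\varepsilon^{-4}L$. Then, for all $(F,\omega)\in\mathcal N^{\delta,\lambda}$ and $x>0$,*
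$$\hat F=F\qquad\text{and}\qquad\mathcal L(\hat\omega,\omega)\le\frac{m-1}{mKv}\,\frac{\sigma^2}N\big(1+\sqrt{2x/M}\big)^2$$
*with probability at least $1-n^{-1}-Kn\exp(-(1-\varepsilon)r^2/8)-m\exp(-x)$.*

The following consequence is immediate and matches Theorem 4.1(b) and (c).

**Corollary 4.3.** *If $r^2\ge C_\star\ln n$, then $p^*\le2/n$. If $N=n^{1-o(1)}$ and $\liminf r^2/\ln n>8$, then $p^*\to0$. In the latter case the spectral start suffices when $\lambda\ln n\to\infty$.*

The third condition in (2) implies $r\sim\Delta$ and $r^2\gg n/N$. Thus the spectral start covers the regime (2), once the constant in its first condition exceeds $8$. By Theorem 4.1(c), no smaller constant is possible. The second and fourth conditions are not needed, and the error bound improves by a factor of order $Kv$.

The rate for $\omega$ persists below the recovery threshold.

**Theorem 4.4.** *Let $\sigma,\delta,\lambda$ be known and $r^2\ge C_\star(1+\ln(n/N))$. There is an estimator such that, for all $(F,\omega)\in\mathcal N^{\delta,\lambda}$ and $x\ge1$, we have $\mathcal L\le C_\star x\sigma^2/N$ with probability at least $1-1/x-1/n$.*

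This answers the question at the end of [3] in both directions. Fix small $\delta$ and $\lambda$. If $\sigma$ is fixed and $M$ is a large constant, then $\omega$ is estimable at rate $1/n$ while $p^*\to1$. If $\sigma^2=n$ and $M=n^2$, then $p^*\to0$ while $\omega$ has no consistent estimator.

### 4.3 The minimax rate at all noise levels

Call $w\in\mathbb R^m$ *regular* if it is a positive probability vector and the $K$ numbers $ew$ are distinct. We need three integers, which depend only on $\mathfrak A$ and $m$.

- Put $\nu_1=2(K-k)$.
- Let $\nu_2$ be the largest number of sign changes, zeros ignored, in the sequence $(ez)_e$ listed in increasing order of $ew$. The maximum is over regular $w$ and over $z\in\mathbb R^m$ with sum zero.
- Let $\nu_3$ be the least $\nu$ such that the moments $\sum_ep_e(ew)^j$, $j\le\nu$, determine $w$ up to order, among regular $w$ and positive probability vectors $p$.

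**Proposition 4.5.** *We have $1\le\nu_2\le K-k-1$ and $\nu_1\le\nu_3\le2K-k-1$. For the binary alphabet, $\nu_2=K-3$ and $\nu_3=\nu_1$.*

Put $s^2=\sigma^2/M$ and
$$\psi=\frac{\sigma^2}n+\frac{s^{2\nu_1}}n+\min\Big(\frac{\sigma^2s^{2\nu_2}}n,\frac{\sigma^2}{\sqrt{nM}}\Big).$$
Let $R=\inf_{\hat\omega}\sup_{\mathcal N^{\delta,\lambda}}\mathbb E\mathcal L(\hat\omega,\omega)$ be the minimax risk for known $\sigma$.

**Theorem 4.6.** *Let $\delta,\lambda\le c_\star$. There are $c,C>0$, depending only on $\mathfrak A,m,\delta,\lambda$, such that for all $n,M,\sigma$,*
$$c\min\{1,\psi+\exp(-Cn/s^{2\nu_3})\}\le R\le C\min\{1,\psi+\exp(-cn/s^{2\nu_3})\}.$$
*The upper bound holds for all $\delta,\lambda>0$.*

For $\sigma^2\le M$ this reads $R\asymp\min(1,\sigma^2/n)$, with no relation between $n$ and $M$. For the binary alphabet the exponential term is absorbed by $\psi$, which gives (5). In general, $R\asymp\min(1,\psi)$ except possibly when $s$ is large and $s^{2\nu_3}\lesssim n\lesssim s^{2\nu_3}\ln s$, or when $n\lesssim s^{2\nu_3}$. In the last case $R\asymp1$.

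## 5 Conclusion and discussion

The two factors in (1) obey different laws. Recovery of $F$ is decided by the ratio (3), whereas estimation of $\omega$ in strong noise is decided by sign patterns of the alphabet.

Several questions remain open. We do not know the sharp constant for polynomially small $\lambda$, or whether (4) can be attained efficiently when $\lambda\ll1/\ln n$. Theorems 4.4 and 4.6 use $\sigma$, and Theorem 4.6 does not track the dependence on $\delta$ and $\lambda$. For $k\ge3$ we have no closed form for $\nu_2$ and $\nu_3$.

## 6 Proofs

We use the lemmas of Le Cam, Assouad, Fano and Varshamov–Gilbert as in [19], together with the following facts.

- **(F1)** [5] If $Z$ is a standard Gaussian $D\times M$ matrix, then with probability at least $1-2\exp(-t^2/2)$ we have $\|Z\|_{op}\le\sqrt M+\sqrt D+t$ and $\|ZZ^\top-MI\|_{op}\le2\sqrt M(\sqrt D+t)+(\sqrt D+t)^2$.
- **(F2)** [17, 1] For positive semidefinite $A,B$, the quantity $\|A^{1/2}-B^{1/2}\|^2$ is at most the trace norm of $A-B$. For any $A,B$ of equal size, $\|(AA^\top)^{1/2}-(BB^\top)^{1/2}\|\le\sqrt2\|A-B\|$.
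- **(F3)** [20] If $A,B$ have equal rank, then $\|A^+-B^+\|\le3\|A^+\|_{op}\|B^+\|_{op}\|A-B\|$.
- **(F4)** [14] Independent centered $\xi_1,\dots,\xi_n$ with bounded fourth moments satisfy $\mathbb P(|\sum\xi_j|>x)\le C(nx^{-4}+\exp(-cx^2/n))$.

Let $a_\circ\le1$ be the smallest gap in $\mathfrak A$.

### Proof of Theorem 2.1

At the cost of a factor $1+ma_k$, we may assume $\omega'_i=\pi(u_i)\omega$. Since $\omega\ge0$, the vector $y_0=\sum_i\omega_i/\|\omega_i\|$ satisfies $\langle y_0,\omega_i\rangle\ge\|\omega_i\|$. In the row space of $\omega$, consider the ball of radius $1/2$ about $y_0$. For small $c$, a volume comparison shows that the slabs $\{y:|\langle y,d\omega\rangle|<c\|d\omega\|\}$, $d\in\mathcal D$, do not cover it. Take an uncovered point $y$, and put $w_i=\langle y,\omega_i\rangle>0$ and $w_i'=\pi(u_i)w\ge0$.

The numbers $ew$ are separated by $\gamma=c\sqrt M\delta$. Since $\|y\|\le m+1$, we have $|\pi(e)w-ew'|<\gamma/2$ for small $c_\star$. Hence $\pi$ carries the order of the $ew'$ to the order of the $ew$, and $w'>0$. Permute the coordinates in the domain and in the range of $\pi$ so that $w'$ and $w$ are increasing.

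We show by induction that $\pi$ fixes every word in $E_p=\mathfrak A^p\times\{0\}^{m-p}$. For $p=0$, note that $0$ is minimal in both orders. If the claim holds for $p$, then $\pi$ preserves the complement of $E_p$, whose minimum in both orders is $u_{p+1}$. Thus $\pi(u_{p+1})=u_{p+1}$, and $w'_i=w_i$ for $i\le p+1$. For $e\in E_{p+1}$ we get $|\pi(e)w-ew|<\gamma$, so $\pi(e)=e$. ∎

### Proof of Theorem 4.2

Divide (1) by $\sigma$, so that $Y=G+Z$ with $G=F\theta$, $\theta=\omega/\sigma$ and standard noise. Put
$$\rho=NL+\sqrt{MNL},\qquad\zeta^2=\frac{\rho}{N\Delta^2},\qquad\ell(F')=\|(F'-F)\theta\|^2.$$
Since $\Delta^2\ge\max(r^2,r\sqrt{\kappa M/N})$, a large $C_\star$ makes $\zeta/\varepsilon$ as small as we wish. The constants below do not depend on $C_\star$. A design $F'$ has at most $\ell(F')/\Delta^2$ wrong rows.

*The noise event.* Let $b=n$ for the spectral start and $b=N$ for the scan start. For $|J|\le2b$, let $\mathcal X_J\subset\mathbb R^n$ be spanned by the class indicators and the coordinate vectors indexed by $J$. Let $\Pi$ project onto the row space of $\theta$. All these spaces are contained in at most $\binom nb^2\le\exp(2NL)$ spaces of dimension at most $CNL$. Apply (F1) with $t^2=CNL$, and note that $NL\ge\ln n$. With probability at least $1-1/n$, for all $J$ and all $x,y\in\mathcal X_J$,
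$$|x^\top(ZZ^\top-MI)y|\le C\rho\|x\|\|y\|,\qquad\|x^\top Z\Pi\|^2\le C\rho\|x\|^2.\tag{8}$$
We work on this event. Expanding the square gives, for $x\in\mathcal X_J$,
$$\tfrac12\|x^\top G\|^2-C\rho\|x\|^2\le x^\top(YY^\top-MI)x\le2\|x^\top G\|^2+C\rho\|x\|^2.\tag{9}$$

*Step 1.* We claim that both starts satisfy
$$|\hat\tau-M|\le C\rho,\qquad\|x^\top G\|^2\le C\rho\ \text{ for all contrasts }x\text{ of the chosen partition}.\tag{10}$$
For the scan start, the true partition has value at most $M+C\rho$, and (10) follows from (9).

For the spectral start, let $X=Y\Pi$. By (8), $\|YY^\top-MI-XX^\top\|_{op}\le C\rho$, so Weyl's inequality gives the bound on $\hat\tau$. The matrices $\Gamma=(YY^\top-\hat\tau I)_+$ and $XX^\top$ have rank at most $m$ and differ by at most $C\rho$ in operator norm. Also $\|X-G\|^2\le C\rho$. By (F2),
$$\|\Gamma^{1/2}-(GG^\top)^{1/2}\|^2\le C\rho.$$
The matrix $(GG^\top)^{1/2}$ has only $K$ distinct rows. So the $K$-means fit is within $C\sqrt\rho$ of $\Gamma^{1/2}$, and hence of $(GG^\top)^{1/2}$. Contrasts annihilate the fit, which proves (10).

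Let $n_{Be}$ count the rows of class $e$ in block $B$. For $e\ne f$, apply (10) to a contrast that is constant on equally many rows of the two classes, with opposite signs. This gives
$$\min(n_{Be},n_{Bf},N)\,\|(e-f)\theta\|^2\le C\rho<N\Delta^2/K.\tag{11}$$
So each block has at most one class with $n_{Be}\ge N/K$, while each class has at least one such block. This matches blocks and classes bijectively and defines a design $\tilde F$. If $B$ is matched to $e$, the minimum in (11) is $n_{Bf}$. Summing over $B$ and $f$, we get $\ell(\tilde F)\le C\rho$. In particular, fewer than $N/2$ rows of $\tilde F$ are wrong.

*Step 2.* A candidate labeling corresponds to a bijection $\pi$ of $\mathfrak A^m$, where the block labeled $e$ is matched to $\pi(e)$. The vectors $y_e$ lie in a common $\mathcal X_J$. They satisfy $\|y_e\|^2\le2/N$ and $\|y_e^\top G-\pi(e)\theta\|^2\le C\rho/N$. By (9) and (10), the criterion of the identity is at most $C\rho/N$. By the same inequalities, the minimizer satisfies
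$$\max_e\Big\|\pi(e)\theta-\sum_ie_i\pi(u_i)\theta\Big\|^2\le C\rho/N=C\zeta^2\Delta^2.$$
By Theorem 2.1, Step 2 returns $\tilde F$ up to a column permutation, which we take to be the identity.

*Step 3: the scores.* Suppose that $\ell=\ell(F')\le\ell(\tilde F)$. Put $Q^*=(FH)^+$ and $W=ZZ^\top-\hat\tau I$. By (10), $W$ satisfies the first bound in (8). We have $\|F'-F\|^2\le C\ell/\Delta^2\le C\zeta^2N$. By (6), $F'H$ therefore has rank $m-1$ and $\|Q\|\le C/\sqrt N$. By (F3),
$$\|Q-Q^*\|\le C\sqrt\ell/(N\Delta).$$
Since $QF'H=H$ and $\omega-\bar\omega=H\omega$, the current estimate of $\theta$ is
$$\theta+B+QZ,\qquad B=Q(F-F')\theta,\qquad\|B\|\le C\sqrt{\ell/N}\le C\zeta\Delta.\tag{12}$$
The rows of $Q$ lie in $\mathcal X_J$, where $J$ is the set of wrong rows of $F'$.

For $d=e-F_j$, the score (7) equals
$$\|Z_j\|^2-2\langle Z_j,d\theta+eB\rangle-2(eQW)_j+\Big[\|d\theta+eB\|^2+2\langle d\theta+eB,eQZ\Pi\rangle+eQW(eQ)^\top\Big].$$
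By (8), the bracket differs from $\|d\theta\|^2$ by at most $C\zeta(\|d\theta\|^2+\Delta^2)$. So, if the update selects $e\ne F_j$, then
$$\langle Z_j,d\theta\rangle+(dQW)_j+\langle Z_j,dB\rangle\ge(\tfrac12-C\zeta)\|d\theta\|^2.\tag{13}$$

*Step 3: the part that does not depend on $F'$.* We first show that
$$\|dH\|^2/(Kv)\le\kappa\|d\theta\|^2/\Delta^2\qquad\text{for all }d\in\mathcal D.\tag{14}$$
If $d$ has entries of both signs, it is a multiple of an element of $\mathcal D_0$, and (14) follows by homogeneity. Otherwise, $\theta\ge0$ and $\|\theta_i\|\ge\Delta/a_\circ$ give $\|d\theta\|^2\ge\|d\|^2\Delta^2/a_\circ^2$. This suffices, because $a_\circ(u_1-u_2)\in\mathcal D_0$ gives $Kv\kappa\ge2a_\circ^2$.

Fix $j$ and $e\ne F_j$. Put $h=dQ^*$ and $V=d\theta+\sum_{i\ne j}h_iZ_i$. By (6), $\|h\|^2\le\|dH\|^2/(NKv)$ and $|h_j|\le C/N$. Then (8) and (14) give
$$\|V\|^2\le(1+C\zeta)\|d\theta\|^2\Big(1+\frac{\kappa M}{N\Delta^2}\Big)\le(1+C\zeta)\frac{\|d\theta\|^4}{r^2}.$$
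Unconditionally, $V$ is independent of $Z_j$. Hence $\langle Z_j,V\rangle\le\frac12\sqrt{1-\varepsilon}\,r\|V\|$ for all $j$ and $e$, outside an event of probability $Kn\exp(-(1-\varepsilon)r^2/8)$. We exclude this event too. Then
$$\langle Z_j,d\theta\rangle+(dQ^*W)_j=\langle Z_j,V\rangle+h_jW_{jj}\le(\tfrac12-\tfrac\varepsilon4+C\zeta)\|d\theta\|^2.$$
Subtracting this from (13), every wrongly updated row satisfies
$$\tfrac\varepsilon8\|d\theta\|^2\le\langle Z_j,dB\rangle+(d(Q-Q^*)W)_j.\tag{15}$$

*Step 3: contraction.* Let $F''$ be the updated design. Let $J'$ consist of $N$ of its wrong rows, or of all of them if there are fewer. Let $E$ equal $F''-F$ on $J'$ and zero elsewhere. Sum (15) over $J'$, and use (8) on $\mathcal X_{J\cup J'}$ together with $\|E\|\le C\|E\theta\|/\Delta$. This yields
$$\tfrac\varepsilon8\|E\theta\|^2\le C\|E\|\big(\sqrt\rho\,\|B\|+\rho\|Q-Q^*\|\big)\le C\zeta\|E\theta\|\sqrt\ell.$$
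So $|J'|\Delta^2\le\|E\theta\|^2\le\ell/2<N\Delta^2$. Hence $J'$ contains all wrong rows, and $\ell(F'')\le\ell(F')/2$. After $\lceil\log_2n\rceil$ rounds we have $\ell<\Delta^2$, that is, $\hat F=F$.

Finally, by (6), each row of $\hat\omega(F)-\omega=\sigma Q^*Z$ has i.i.d. centered Gaussian entries with variance at most $\sigma^2(1-1/m)/(NKv)$. Gaussian concentration of the norm completes the proof. ∎

### Proof of Theorem 4.1

**(a)** Fix a regular $w$ and a unit vector $z$ with sum zero. Take $F=F^\circ$ and
$$\omega^\xi=w\mathbf 1^\top+hz\xi^\top,\qquad\xi\in\{\pm1\}^M.\tag{16}$$
For $h\le c$, we have $ASB(\omega^\xi)\ge c$ and $\mathcal L(\omega^\xi,\omega^{\xi'})\ge ch^2\|\xi-\xi'\|^2/M$. Neighboring $\xi$ have Kullback–Leibler divergence $2NKvh^2/\sigma^2$. Take $h^2=c\min(1,\sigma^2/N)$. By Assouad's lemma, any estimate of a uniform $\xi$ makes at least $M/4$ errors on average. It thus makes at least $M/8$ errors with probability at least $1/8$. Apply this to the $\omega^\xi$ nearest to $\hat\omega$ in the pseudometric $\sqrt{\mathcal L}$.

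**(b)** Fix a regular $w'\in\mathbb R^{m-1}$ and put $w(t)=(t,(1-t)w')$. There is $t_0\le1$ such that $|dw(t)|\ge c$ for $0\le t\le t_0$ and all $d\in\mathcal D$ not parallel to $u_1$. So a matrix with columns $w(t_l)$, $0\le t_l\le t_0$, has $ASB\ge\delta$ whenever $a_\circ^2\sum_lt_l^2\ge M\delta^2$.

Obtain $F^0$ from $F^\circ$ by replacing one row $u_1$ by zero. It has at least $n/K$ zero rows. For each zero row $j$, obtain $F^j$ from $F^0$ by replacing that row by $u_1$. These designs are admissible and pairwise inequivalent. For a prior on $\omega$, let $P_j$ be the law of $Y$ under $F^j$. Put
$$t=t_0\sigma/\sqrt N,\qquad p=2\delta^2/(a_\circ t)^2\asymp\Delta^2N/M.$$

If $p\ge1/2$ or $\Delta^2\le8$, let all columns be $w(\delta/a_\circ)$. Then $KL(P_j,P_0)\le C\Delta^2\le C(1+r^2)$.

Otherwise, take columns $w(t\xi_l)$ with independent Bernoulli$(p)$ variables $\xi_l$. Since $Mp\ge2\Delta^2\ge16$, Chebyshev's inequality gives $ASB\ge\delta$ with probability at least $3/4$. Consider column $l$. Its entries outside row $j$ have the same law under $P_j$ and $P_0$. Let $\pi$ be the posterior probability of $\xi_l=1$ given these entries, and let $\Lambda$ be their likelihood ratio for $\xi_l=1$ against $\xi_l=0$. This is a Gaussian shift of squared length at most $CNt^2/\sigma^2\le C$. Since $\pi\le2p\Lambda$,
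$$\mathbb E\pi^2=p\,\mathbb E[\pi\mid\xi_l=1]\le Cp^2.$$
Conditionally, entry $j$ has law $(1-\pi)N(0,\sigma^2)+\pi N(t,\sigma^2)$ under $P_j$ and law $N(0,\sigma^2)$ under $P_0$. Their $\chi^2$-divergence is $\pi^2(\exp(t^2/\sigma^2)-1)$. Thus
$$KL(P_j,P_0)\le CMp^2/N\le C\Delta^4N/M\le Cr^2,$$
where the last step uses $p<1/2$.

In both cases, Fano's inequality bounds the probability of identifying $j$ by $C(1+r^2)/\ln(n/K)\le1/4$. Subtracting the prior mass outside the parameter space gives $p^*\ge1/2$.

**(c)** Let $d=e-f\in\mathcal D_0$ attain $\kappa$. Since $d$ has entries of both signs, $e$ and $f$ are nonzero. For the same reason, there is a positive probability vector $w$ with $dw=0$ and $d'w\ne0$ for all $d'\in\mathcal D$ not parallel to $d$. Put
$$z=\delta Hd^\top/\|dH\|^2,\qquad\omega=w\mathbf 1^\top+z\xi^\top,\qquad\|\xi\|^2=M.$$
No shorter multiple of $d$ lies in $\mathcal D$. Hence $\omega$ is admissible whenever $\delta\|\xi\|_\infty\le c$.

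In $F^\circ$, keep one row $e$ and one row $f$ fixed, and permute the other $2N-2$ such rows uniformly. The resulting designs are pairwise inequivalent and share the vector $Fw$. We thus observe
$$X=x\xi^\top+Z,\qquad x=Fz/\sigma,$$
with standard noise. Put $\eta=\delta/\sigma$ and $q=\kappa/N\to0$. By (6), $\tau:=\|x\|^2=\eta^2/q$ for all these designs. Swapping a row $i$ of class $e$ with a row $j$ of class $f$ gives a vector $x'$ with
$$x'^\top X=x^\top X-\eta(X_i-X_j).$$
It suffices to show that, with probability tending to one, some swap increases the posterior probability. Then the Bayes rule fails. By passing to subsequences, we need only treat two cases.

*Case $M=o(N\ln n)$.* Take $\xi=\mathbf 1$. The posterior is increasing in $x^\top X\xi$. A swap changes this by $\Delta(g_j-g_i-\Delta)$, where $g=Z\xi/\sqrt M$ is standard normal. The best swap has
$$g_j-g_i=(1+o_P(1))\sqrt{8\ln n}.\tag{17}$$
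This exceeds $\Delta$, because $\Delta^2\le r^2+\kappa M/N$.

*Case $M\gtrsim N\ln n$.* Take $\xi$ uniform on the sphere. Here $\Delta^2\lesssim\sqrt{M\ln (n)/N}$, so $\delta^2\ln M\lesssim\sigma^2\ln(n)/N\to0$. Hence $\omega$ is admissible with probability tending to one. The posterior is strictly increasing in $\|x^\top X\|$.

Let $U=x^\top X$. We can write $X=xU/\tau+(I-xx^\top/\tau)\tilde Z$, with $\tilde Z$ standard Gaussian and independent of $U$. Then
$$x'^\top X=(1-q)U-\eta\big(\tilde Z_i-\tilde Z_j-\eta x^\top\tilde Z/\tau\big).$$
Choose $i,j$ as in (17), now for $g=\tilde ZU^\top/\|U\|$. The last bracket has component $g_i-g_j+O_P(\sqrt q)$ along $U$. Given $(U,g)$, its orthogonal component has squared norm $(2-q)\chi^2_{M-1}$. With $T^2=q\|U\|^2/\tau$, it follows that
$$\frac{\|x'^\top X\|^2-\|U\|^2}{(2-q)\tau}\ge-T^2+q\chi^2_{M-1}+(1+o_P(1))\,T\sqrt{8\ln n}.$$
Given $\xi$, the vector $\sqrt{q/\tau}\,U$ has law $N(\eta\xi,qI)$. So, with $T_0^2=\Delta^2+qM$, both $T^2-T_0^2$ and $q\chi^2_{M-1}-qM$ are $O_P(\sqrt q\,T_0)$, and $T/T_0\to1$ in probability. Since $\Delta^2=rT_0$, the right side equals
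$$T_0\big((1+o_P(1))\sqrt{8\ln n}-r\big),$$
which is positive with probability tending to one. ∎

### Proof of Theorem 4.4

If $Z'$ is an independent copy of $Z$, then $Y+Z'$ and $Y-Z'$ are independent samples from (1) with variance $2\sigma^2$. This changes $r$ by a bounded factor. Rescale the variance to one, and apply Steps 1 and 2 with the scan start to the first sample. On the event (8), formula (12) gives an estimate with $\|\tilde\theta-\theta\|^2\le C(\rho+M)/N$. This suffices if $\rho\le M$.

Otherwise, the points $y_e=e\tilde\theta$ satisfy $e\theta=y_e+x_e$ with $\|x_e\|\le\Delta/10$. Condition on the first sample, and write $Y$ for the second. Let $\phi_f(y)\in(\mathbb R^{1+M})^K$ have $f$th block $(1,y-y_f)$ and all other blocks zero. Put $\phi(y)=\phi_e(y)$, where $y_e$ is the point nearest to $y$.

Let $y\sim N(y_f+x,I)$ with $\|x\|\le\Delta/10$. For $e\ne f$, the nearest point is $y_e$ with probability at most $\exp(-c\|y_e-y_f\|^2)$. By the Cauchy–Schwarz inequality, every unit linear functional of $(\phi-\phi_f)(y)$ has second moment at most $C\exp(-c\Delta^2)$. A bound of the same form follows for the mean $\beta_f(x)$ of $(\phi-\phi_f)(y)$. Differentiating the Gaussian density gives one for the operator norm of $D\beta_f(x)$. Therefore the map
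$$\Psi:(t_f,t_fx_f)_f\mapsto\sum_ft_f\beta_f(x_f)$$
is Lipschitz with constant $\eta=C\exp(-c\Delta^2)$ on the convex cone given by $t_f\ge0$, $\|x_f\|\le\Delta/10$. Our assumption gives $\eta\le1/2$ and $\eta\Delta\le\sqrt{N/n}$.

Let $a$ be the true point of the cone, with $t_f$ the class sizes. Then
$$S:=\sum_j\phi(Y_j)=a+\Psi(a)+\xi_1+\xi_2,$$
where $\xi_1$ has blocks $\xi_{1,f}=(0,\sum_{F_j=f}Z_j)$ and $\mathbb E\|\xi_2\|^2\le C\eta^2nM$. Let $\hat a$ minimize $\|S-a'-\Psi(a')\|$ over the cone. Then $\|\hat a-a\|\le4\|\xi_1+\xi_2\|$, and so
$$S-\Psi(\hat a)=a+\xi_1+\xi_3,\qquad\mathbb E\|\xi_3\|^2\le CNM/\Delta^2.$$
Write $(t,z)$ for the $f$th block of the left side, and let $\hat x_f$ minimize $\|z-tx\|$ over $\|x\|\le\Delta/10$. Then
$$t_f\|\hat x_f-x_f\|\le2\|z-tx_f\|+\Delta|t-t_f|\le2\|\xi_{1,f}\|+C\Delta\|\xi_3\|.$$
Hence $\mathbb E\|\hat x_f-x_f\|^2\le CM/N$. Estimate $\theta_i$ by $y_{u_i}+\hat x_{u_i}$ and apply Markov's inequality. ∎

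### Two lemmas on moments

The next two lemmas show that exactly $\nu_1$ moments are needed to identify $w$ locally. We write $x_e=ew$.

**Lemma 6.1.** *Let $w$ be regular, let $p_e>0$ and $q_e\in\mathbb R$, and let $z$ have sum zero. Suppose that*
$$\sum_ep_e(ez)P'(x_e)+\sum_eq_eP(x_e)=0\tag{18}$$
*for all polynomials $P$ of degree at most $\nu_1$. Then $z=0$ and $q=0$.*

*Proof.* Suppose $z\ne0$. Choose $i,i'$ with $z_iz_{i'}<0$ and $w_i<w_{i'}$. For each $l<k$, the words
$$a_l\mathbf 1,\quad a_l\mathbf 1+(a_{l+1}-a_l)u_i,\quad a_l\mathbf 1+(a_{l+1}-a_l)u_{i'},\quad a_{l+1}\mathbf 1$$
are in increasing order of $x_e$. Up to a global sign, $ez$ has the pattern $0,+,-,0,+,-,\dots,0$ along them. So we can choose signs $\epsilon_e\in\{\pm1\}$ that agree with $ez$ wherever $ez\neq0$ and change at least $2k-1$ times along the ordered list of all words.

Let $P_0=\prod_e(x-x_e)$. The signs of $P_0'(x_e)$ alternate, so $\epsilon_eP_0'(x_e)$ changes sign at most $(K-1)-(2k-1)=K-2k$ times. Some polynomial $P_1$ of degree at most $K-2k$ has these signs at the $x_e$. Then $P=P_0P_1$ has degree at most $\nu_1$ and vanishes at all $x_e$, and $P'(x_e)$ has sign $\epsilon_e$. This contradicts (18). So $z=0$, and $q=0$ follows by interpolation because $\nu_1\ge K$. ∎

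**Lemma 6.2.** *There are a regular $w$ and a vector $z\ne0$ with sum zero that have the following property. For $0<h\le c$ there are probability measures on $\{ew\}_e$ and on $\{e(w+hz)\}_e$, with all masses at least $c$, whose $j$th moments agree for $j<\nu_1$ and differ by at most $hC^j$ for all $j$.*

*Proof.* Take a regular $w$ close to $u_m^\top$, and let $z=w-u_m^\top$. For a nonconstant word $e$, the point $x_e$ is close to the letter $e_m$. So $\sum_{a\in\mathfrak A}(x_e-a)^{-1}$ has the sign of $x_e-e_m=ez\neq0$. If $\deg P<\nu_1$, the rational function
$$P(x)\,\frac{\sum_{a\in\mathfrak A}(x-a)^{-1}}{\prod_{e\text{ nonconstant}}(x-x_e)^2}$$
is $O(x^{-2})$ at infinity, so its residues sum to zero. This identity has the form (18), with $p_e>0$ for nonconstant $e$. For constant $e$ we have $ez=0$ and put $p_e=1$.

Consider the linear map $L_h$ that sends $(p,q)$ to the functional
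$$P\mapsto\sum_ep_e\frac{P(x_e+hez)-P(x_e)}h+\sum_eq_eP(x_e+hez)$$
on polynomials of degree less than $\nu_1$. It extends continuously to $h=0$. The map $L_0$ is onto, because a polynomial annihilated by its range has $2K-k$ zeros counted with multiplicity. Hence $\ker L_h$ is continuous at $h=0$ and contains points $(p^h,q^h)\to(p,q)$.

Normalize so that $\sum p^h_e=1$. Taking $P=1$ gives $\sum q_e^h=0$. Place the masses $p_e^h$ at $x_e$, and the masses $p^h_e+hq^h_e$ at $x_e+hez$. These two measures have the required properties. ∎

### Proof of Proposition 4.5

A nonzero $z$ with sum zero has entries of both signs, and $ez=0$ for the $k$ constant words. This gives the bounds on $\nu_2$. Lemma 6.2 gives $\nu_3\ge\nu_1$.

Any two sets $\{ew\}$ and $\{ew'\}$ both contain $\mathfrak A$, so their union has at most $2K-k$ points. Measures on it are determined by the moments of order at most $2K-k-1$. The support determines $w$ by Theorem 2.1. Hence $\nu_3\le2K-k-1$.

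For the binary alphabet, the supports are symmetric about $1/2$. Their images under $x\mapsto x(1-x)$ have $K/2$ points each and share the point $0$. So the images, and with them the supports, are determined by $K-2$ moments of $x(1-x)$. Thus $\nu_3\le2K-4=\nu_1$. Finally, for $w_i\propto2^i$ and $z=(m-1,-1,\dots,-1)^\top$, the signs of $ez$ alternate along the $K-2$ nonconstant words. ∎

### Proof of Theorem 4.6

Constants may now depend on $\delta$ and $\lambda$. Estimators are clipped entrywise to $[0,1]$, so that $\mathcal L\le1$.

**Lower bound.** Theorem 4.1(a) gives the term $\sigma^2/n$, which dominates the others if $s\le1$. Let $s\ge1$, so that $R\ge c/n$. If the rows of $F$ are i.i.d. with probabilities $p_e\ge2\lambda$, then $F$ is inadmissible with probability at most $K\exp(-2n\lambda^2)\le CR$. It therefore suffices to prove the bound for such random designs.

Let $G,G'$ be probability measures on a fixed bounded subset of $\mathbb R^2$, translated so that $G'$ is centered. Then
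$$KL\big(G*N(0,s^2I),\,G'*N(0,s^2I)\big)\le C\sum_\alpha\frac{\big(\int x^\alpha\,d(G-G')\big)^2}{\alpha!\,s^{2|\alpha|}}.\tag{19}$$
Indeed, by Jensen's inequality the second density is at least $c$ times that of $N(0,s^2I)$. Expanding in Hermite polynomials then bounds the $\chi^2$-divergence by the right side, as in [21].

For $\omega=w\mathbf 1^\top$, the row means of $Y$ are sufficient and have noise variance $s^2$. By (19), the pair in Lemma 6.2 has total divergence at most $Cnh^2s^{-2\nu_1}$. Le Cam's lemma gives $R\ge c\min(1,s^{2\nu_1}/n)$.

By the definition of $\nu_3$, there is a fixed inequivalent pair whose moments agree below order $\nu_3$. Its total divergence is at most $Cns^{-2\nu_3}$. The two errors of any test sum to at least $\frac12\exp(-KL)$, so $R\ge c\exp(-Cn/s^{2\nu_3})$.

It remains to treat the last term of $\psi$. For $M\le C$ it is at most $Cs^{2\nu_1}/n$, so let $M$ be large. Let $w,z$ attain $\nu_2$. A polynomial $P$ of degree less than $\nu_2$ with $(ez)P(ew)\ge0$ for all $e$ alternates weakly on $\nu_2+1$ points, and hence vanishes. By Stiemke's theorem of the alternative, there is a positive probability vector $p$ with
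$$\sum_ep_e(ez)(ew)^j=0\qquad\text{for }j<\nu_2.$$
Use (16) with $\exp(cM)$ vectors $\xi\in\{0,\pm1\}^M$ that have sum zero and mutual squared distances at least $cM$. These exist by the Varshamov–Gilbert bound, applied to vectors of the form $(\xi',-\xi')$, padded by a zero if $M$ is odd.

In the plane spanned by $\mathbf 1$ and $\xi$, the rows of $Y/\sqrt M$ have centers $(ew,h'ez)$ with $h'\le h$. Compare this law with the one for $h=0$. Moments linear in the second coordinate agree up to total degree $\nu_2$ and otherwise differ by $O(h)$. All other moments differ by $O(h^2)$. By (19), the total divergence is at most
$$Cn\big(h^2s^{-2\nu_2-2}+h^4s^{-4}\big).$$
Fano's lemma therefore applies with $h^2=c\min(1,\sigma^2s^{2\nu_2}/n,\sigma^2/\sqrt{nM})$.

**Upper bound.** We may assume $\psi\le1$. Put $\vartheta=\omega/\sqrt M$, and let $p$ be the vector of class frequencies. As in the proof of Theorem 4.4, create independent samples $X',X''$ of the form $F\vartheta+\sqrt2\,sZ$, with standard noise.

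*Dimension reduction.* Let $V$ have $m'=\min(M,m+1)$ orthonormal columns, the first being $\mathbf 1/\sqrt M$, whose span contains the top $m$ right singular vectors of $X'$. Put $\mu=\vartheta V$ and $\vartheta_\perp=\vartheta(I-VV^\top)$. The rows of $\vartheta_\perp$ sum to zero, so $H\vartheta_\perp=\vartheta_\perp$.

Let $\Pi$ project onto the column space of $F$, and let $\eta=2s^2\|Z^\top(I-\Pi)Z-nI\|_{op}$, where $Z$ is the noise in $X'$. The matrix $X'^\top X'-2s^2nI$ is within $\eta$ of $X'^\top\Pi X'$, which has rank at most $m$. By Weyl's inequality, $\|\Pi X'y\|^2\le2\eta$ for unit vectors $y\perp V$. Since $F^\top F\succeq n\lambda I$, we get $\|\vartheta_\perp\|^2\le C(\eta+s^2\|\Pi Z\|^2)/n$. So (F1) gives
$$\mathbb E\|\vartheta_\perp\|^4\le C\Big(\frac{\sigma^2}{\sqrt{nM}}+\frac{\sigma^2}n\Big)^2\le C\psi.\tag{20}$$
For the last step, note that $\sigma^4/(nM)=\sigma^2s^2/n\le\sigma^2(1+s^{2\nu_2})/n$. So $\sigma^4/(nM)\le\psi$, whichever term attains the minimum in $\psi$.

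Let $\mathcal K$ be the compact set of pairs $a=(p,\mu)$, with $\mu\in\mathbb R^{m\times m'}$, such that $p$ is a probability vector and, for all $e$, $i$ and $d\in\mathcal D$,
$$p_e\ge\lambda,\quad\|\mu_i\|\le1,\quad\mu_{i1}\ge\delta^2,\quad\sum_i\mu_i=(1,0,\dots,0),\quad\|d\mu\|\ge\delta/2.$$
The true pair has $\mu_{i1}\ge\|\vartheta_i\|^2\ge\delta^2$. By (20), it lies in $\mathcal K$ outside an event of probability $C\psi$. We condition on such an $X'$.

*Inverting moments.* Let $T_\nu(a)=(\sum_ep_e(e\mu)^\alpha)_{|\alpha|\le\nu}$. For almost all small $y'$, the vector $\mu y$ with $y=(1,y')^\top$ is regular. This has three consequences.

First, $T_{\nu_3}$ is injective on $\mathcal K$ up to the order of the sources. Indeed, $T_{\nu_3}(a)=T_{\nu_3}(a')$ forces $\mu'y$ to be a permutation of $\mu y$ for almost all small $y'$. One permutation occurs on a set of positive measure, and so it maps $\mu$ to $\mu'$. The masses then agree by interpolation.

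Second, the derivative of $T_{\nu_1}$ is injective on directions $(\dot p,\dot\mu)$ with $\sum_i\dot\mu_i=0$. This is Lemma 6.1 with $w=\mu y$ and $z=\dot\mu y$.

Third, let $A(a)$ be the matrix with rows $\sum_ep_e(e\mu)^\alpha eH$, $|\alpha|\le\nu_2$. If $z\ne0$ has sum zero, some polynomial $P$ of degree at most $\nu_2$ has the sign of $ez$ at $e\mu y$ whenever $ez\ne0$. Then $\sum_ep_eP(e\mu y)ez>0$, so $A(a)z\ne0$. Hence $A^+A=H$, and $\|A^+\|\le C$ on $\mathcal K$ by compactness.

The first two facts give $c_0>0$ such that, for $a,a'\in\mathcal K$ and after reordering the sources,
$$\|T_{\nu_3}(a)-T_{\nu_3}(a')\|\le2c_0\quad\Longrightarrow\quad\|a-a'\|\le C\|T_{\nu_1}(a)-T_{\nu_1}(a')\|.\tag{21}$$
Otherwise, take counterexamples with $c_0\to0$ and $C\to\infty$. Along a subsequence and after reordering, they have a common limit. Their normalized differences then have a limit point in the kernel of the derivative, a contradiction.

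*The estimator.* Let $h_\alpha$ be the scaled Hermite polynomial with $\mathbb Eh_\alpha(x+\sqrt2\,sg)=x^\alpha$ for standard normal $g$. For bounded $x$ and $\alpha\ne0$, its variance is at most $C(s^2+s^{2|\alpha|})$. Define
$$\hat T_\nu=\Big(\frac1n\sum_jh_\alpha(X_j''V)\Big)_{|\alpha|\le\nu},\qquad\hat U=\Big(\frac1n\sum_jh_\alpha(X_j''V)\,X_j''(I-VV^\top)\Big)_{|\alpha|\le\nu_2}.$$
The two factors in each summand of $\hat U$ are independent. For the true $a$, this gives
$$\mathbb E\|\hat T_{\nu_1}-T_{\nu_1}(a)\|^2\le C\psi,\qquad\mathbb E\|\hat U-A(a)\vartheta_\perp\|^2\le C\sigma^2(1+s^{2\nu_2})/n.\tag{22}$$
Moreover,
$$\mathbb P\big(\|\hat T_{\nu_3}-T_{\nu_3}(a)\|>c_0\big)\le C\psi+C\exp(-cn/s^{2\nu_3}).\tag{23}$$
For $s\le1$, this is Chebyshev's inequality. For $s>1$, divide the summands by $s^{\nu_3}$ and use (F4) with $x=cn/s^{\nu_3}$. If $x\ge\sqrt n$, then $nx^{-4}\le1/n\le\psi$. If $x<\sqrt n$, then (23) is trivial.

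Let $\hat a=(\hat p,\hat\mu)$ minimize $\|\hat T_{\nu_1}-T_{\nu_1}(a')\|$ over all $a'\in\mathcal K$ with $\|\hat T_{\nu_3}-T_{\nu_3}(a')\|\le c_0$. If there is no such $a'$, return any estimate. Outside the event in (23), implication (21) gives
$$\|\hat a-a\|\le C\|\hat T_{\nu_1}-T_{\nu_1}(a)\|.$$

If the minimum in $\psi$ is $\sigma^2/\sqrt{nM}$, put $\hat\vartheta=\hat\mu V^\top$. The omitted part satisfies $\mathbb E\|\vartheta_\perp\|^2\le C\psi$, by the first inequality in (20).

Otherwise, put $\hat\vartheta=\hat\mu V^\top+A(\hat a)^+\hat U$. Then
$$A(\hat a)^+\hat U-\vartheta_\perp=A(\hat a)^+\big(\hat U-A(a)\vartheta_\perp\big)+A(\hat a)^+\big(A(a)-A(\hat a)\big)\vartheta_\perp,$$
and by (22) both terms contribute at most $C\psi$ to the risk. Setting $\hat\omega=\sqrt M\hat\vartheta$ and adding the probabilities of the two exceptional events completes the proof. ∎

## References

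1. H. Araki, S. Yamagami. An inequality for Hilbert–Schmidt norm. *Comm. Math. Phys.*, 1981.
2. A. Bandeira, J. Niles-Weed, P. Rigollet. Optimal rates of estimation for multi-reference alignment. *Math. Stat. Learn.*, 2020.
3. M. Behr, A. Munk. Minimax estimation in linear models with unknown design over finite alphabets. arXiv:1711.04145.
4. X. Chen, Y. Yang. Cutoff for exact recovery of Gaussian mixture models. arXiv:2001.01194.
5. K. Davidson, S. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces I*, 2001.
6. N. Doss, Y. Wu, P. Yang, H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. arXiv:2002.05818.
7. B. Even, C. Giraud, N. Verzelen. Computation-information gap in high-dimensional clustering. arXiv:2402.18378.
8. C. Gao, A. Zhang. Iterative algorithm for discrete structure recovery. *Ann. Statist.*, 2022.
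9. C. Giraud, N. Verzelen. Partial recovery bounds for clustering with the relaxed $K$-means. arXiv:1807.07547.
10. A. Jaffe, R. Weiss, S. Carmi, Y. Kluger, B. Nadler. Learning binary latent variable models: a tensor eigenpair approach. arXiv:1802.09656.
11. T. Kanungo et al. A local search approximation algorithm for $k$-means clustering. *Comput. Geom.*, 2004.
12. J. Kwon, C. Caramanis. The EM algorithm gives sample-optimality for learning mixtures of well-separated Gaussians. *COLT*, 2020.
13. Y. Lu, H. Zhou. Statistical and computational guarantees of Lloyd's algorithm and its variants. arXiv:1612.02099.
14. S. Nagaev. Large deviations of sums of independent random variables. *Ann. Probab.*, 1979.
15. M. Ndaoud. Sharp optimal recovery in the two-component Gaussian mixture model. arXiv:1812.08078.
16. H. Nguyen, D. Le, A. Rinaldo, N. Ho. On the geometry of separation in finite Gaussian mixtures. arXiv:2606.16179.
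17. R. Powers, E. Størmer. Free states of the canonical anticommutation relations. *Comm. Math. Phys.*, 1970.
18. O. Regev, A. Vijayaraghavan. On learning mixtures of well-separated Gaussians. *FOCS*, 2017.
19. A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
20. P.-Å. Wedin. Perturbation theory for pseudo-inverses. *BIT*, 1973.
21. Y. Wu, P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.*, 2020.
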